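\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ddbar}{\sqrt{-1}\partial\dbar}
\newcommand{\vp}{\varphi}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\title{Regularity of weak solutions of complex Monge-Amp\`ere equations with gradient terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the regularity theorem of Sz\'ekelyhidi and Tosatti to right hand sides that depend on the gradient. Lipschitz weak solutions are always smooth. Bounded weak solutions are smooth if the right hand side grows at most quadratically in the gradient and, in dimension at least three, satisfies natural structure conditions. The growth rate is sharp, and the structure conditions can be omitted exactly in dimensions one and two.
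\end{abstract}

\maketitle

\section{Introduction}
Let $(M,\omega)$ be a compact connected K\"ahler manifold of dimension $n$, and let $F=F(s,p,z)$ be a smooth function on $\mathbf{R}\times T^*M$, where $p\in T_z^*M$. We study the equation
\begin{equation}\label{eq:MA}
(\omega+\ddbar\vp)^n=e^{-F(\vp,d\vp,z)}\omega^n .
\end{equation}
A bounded $\omega$-plurisubharmonic function has $d\vp\in L^2$, so \eqref{eq:MA} makes sense as an equality of measures, with the left side defined as in \cite{BT}. Write $\mathcal{R}=p\cdot\partial_p$ for the radial vector field on $T^*M$, and $\mathcal{G}$ for the generator of the geodesic flow, which moves the base point with speed $|p|$. For $q,\gamma\geq0$ consider the following conditions, required for $|p|\geq1$ and for $s$ in the range of $\vp$:
\begin{gather*}
e^{-F}\leq C|p|^q,\tag{$G_q$}\\
\partial_sF\leq C|p|^\gamma,\qquad \mathcal{R}F\leq C|p|^\gamma,\qquad \mathcal{G}F\leq C|p|^{2+\gamma}.\tag{$S_\gamma$}
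\end{gather*}

\begin{theorem}\label{thm:main}
A solution $\vp\in PSH(M,\omega)\cap L^\infty(M)$ of \eqref{eq:MA} is smooth in each of the following cases:
\begin{itemize}
\item[(a)] $\vp$ is Lipschitz;
\item[(b)] $n\leq2$ and $(G_2)$ holds;
\item[(c)] $(G_2)$ and $(S_0)$ hold;
\item[(d)] $(G_q)$ and $(S_\gamma)$ hold, with $q<2$ and $(n-2)\gamma<2-q$.
\end{itemize}
\end{theorem}

If $F$ does not depend on $p$, then (c) is automatic and we obtain the theorem of Sz\'ekelyhidi-Tosatti \cite{ST}. More generally, (c) covers the right hand sides $(1+|d\vp|^2)^ae^{-F_0(\vp,z)}\omega^n$ for all $a\leq1$ and all smooth $F_0$. Its hypotheses are the analogue of the natural growth conditions of Ladyzhenskaya-Ural'tseva \cite{LU} for quasilinear equations.

One might hope that quadratic growth suffices in every dimension, or that faster growth is allowed. Both hopes are false.

\begin{theorem}\label{thm:sharp}
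Equation \eqref{eq:MA} has a continuous solution that is not Lipschitz in each of the following situations.
\begin{itemize}
\item[(i)] For every $n\geq1$, on a flat torus, with a smooth $F$ satisfying $(S_0)$ and $e^{-F}\leq C|p|^2\log(1+|p|)$ for $|p|\geq1$.
\item[(ii)] For every $(M,\omega)$ with $n\geq3$ and every $\gamma>\frac{2}{n-2}$, with a smooth bounded $F$ satisfying $(S_\gamma)$.
\end{itemize}
\end{theorem}

So the exponent $2$ in (b) and (c) and the dimension bound in (b) are optimal. For $q=0$ the range of $\gamma$ in (d) is optimal up to its endpoint. For $n\geq3$ we do not settle that endpoint, or determine the best $\gamma$ when $q>0$.

The theorem of \cite{ST} has been extended to Hermitian manifolds by Nie \cite{Nie} and Ko\l odziej-Nguyen \cite{KN}, to degenerate data by Badiane-Lu-Zeriahi \cite{BLZ}, and to Hessian equations by Fang \cite{Fang}. It also follows now from the Schauder estimate of Li-Wang-Zheng \cite{LWZ} for H\"older densities, combined with \cite{Kol08}. None of these results allows dependence on $d\vp$, and we know of no earlier regularity theorem for bounded weak solutions of \eqref{eq:MA}. The closest result to (b) is due to Jin-Liu-Zhang \cite[Theorem 1.3]{JLZ}. They prove that a \emph{bounded} density gives a Lipschitz potential on a K\"ahler surface, and that this fails for $n\geq3$.

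The difficulty with \eqref{eq:MA} is that under $(G_2)$ the density is only known to be in $L^1$, so Ko\l odziej's theorem \cite{Kol98} does not even give continuity. Moreover, for $n=2$ the bound $|d\vp|\leq C(1+\sup e^{-F/2})$ that one expects from the theory of bounded densities is exactly critical under $(G_2)$, and gives nothing. We overcome the first problem with an energy inequality and the logarithmic convexity of convolutions of plurisubharmonic functions. For the second we use a maximum principle on the space of holomorphic discs in $M$.

Section \ref{sec:cont} shows that weak solutions are continuous viscosity solutions. Section \ref{sec:lip} proves that they are Lipschitz in cases (c) and (d), and Section \ref{sec:surf} does so in case (b). The two theorems are proved in Sections \ref{sec:main} and \ref{sec:sharp}.

We write $\omega_u=\omega+\ddbar u$ and $\MA(u)=\omega_u^n/\omega^n$. Real $(1,1)$-forms are identified with Hermitian forms, and lengths are normalized by $|\xi|^2=\omega(\xi)=g_{i\bar j}\xi^i\bar\xi^j$.

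\section{Continuity of weak solutions}\label{sec:cont}
In this section we only use an upper bound for the Monge-Amp\`ere measure.

\begin{proposition}\label{prop:cont}
If $\vp\in PSH(M,\omega)\cap L^\infty(M)$ satisfies
\begin{equation}\label{eq:ineq}
\omega_\vp^n\leq C_0(1+|d\vp|^2)\omega^n,
\end{equation}
then $\vp$ is continuous.
\end{proposition}

The localization and the capacity iteration in the proof follow Ko\l odziej \cite{Kol98}. See \cite{GZ} for the standard facts of pluripotential theory that we use. The gradient term is absorbed with the next lemma.

\begin{lemma}\label{lem:energy}
Let $u_1,u_2$ be bounded and $\omega$-plurisubharmonic on a coordinate ball. Suppose that $w=(u_1-u_2)_+$ has compact support, that $\{w>0\}$ is open, and that one of the $u_i$ is smooth with $\omega_{u_i}\geq\epsilon\omega$. Then
\[ c_n\epsilon^{n-1}\int|dw|^2\omega^n\leq\int w\,(\omega_{u_2}^n-\omega_{u_1}^n).\]
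\end{lemma}
\begin{proof}
Let $u=\max(u_1,u_2)$, so that $w=u-u_2$ and $u=u_1$ on $\{w>0\}$. Integration by parts shows that the right side equals
\[\sum_{k=0}^{n-1}\int\sqrt{-1}\partial w\wedge\dbar w\wedge\omega_u^k\wedge\omega_{u_2}^{n-1-k}.\]
Each integrand is a positive measure. Restrict to $\{w>0\}$ and keep the term that involves only the smooth form.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cont}]
Let $\vp_*$ be the lower semicontinuous regularization of $\vp$, and suppose that $d=\sup(\vp-\vp_*)>0$. Fix $\epsilon\in(0,1)$ with $\epsilon\sup|\vp|\leq d/8$. The upper semicontinuous function $(1-\epsilon)\vp-\vp_*$ attains its maximum $m\geq7d/8$ at some point. Work near a closed coordinate ball $B$ centered at that point, on which $\omega=\ddbar\Psi$ and $\ddbar|z|^2\leq2\omega$. Let $u_\delta$ be the convolution of $u=\vp+\Psi$ with a smooth radial kernel of radius $\delta$. For a small $a\in(0,d/4)$ put
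\[ v=(1-\epsilon)(u_\delta-\Psi)-\frac{\epsilon}{4}|z|^2-m+a,\qquad w=(v-\vp)_+.\]
Then $\omega_v\geq\epsilon\omega/2$ and $|dv|\leq C/\delta$. As $\delta\downarrow0$, the upper semicontinuous functions $v-\vp_*$ decrease to a function that is at most $a-\epsilon|z|^2/4$ and equals $a$ at the origin. So if first $a$ and then $\delta$ are small, $w$ is supported in $\frac12B$ and
\begin{equation}\label{eq:supw}
a\leq\sup w\leq2a.
\end{equation}
The sets $\{w>k\}$, $k\geq0$, are open. Denote their volumes by $V(k)$. The constants below are independent of $\delta$.

On $\{w>0\}$ we have $u_\delta-u>d/2$. Since $u_\delta$ is a bounded increasing convex function of $\log\delta$, we have $u_\delta-u_{\delta^{1+\eta}}\leq2\eta\osc u$ for small $\delta$. Fix $\eta>0$ such that this is at most $d/4$. Using $\int_B(u_r-u)\leq Cr^2$ with $r=\delta^{1+\eta}$, we get
\begin{equation}\label{eq:V0}
V(0)\leq C\delta^{2+2\eta}.
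\end{equation}

Let $w_k=(w-k)_+$. By Lemma \ref{lem:energy} and \eqref{eq:ineq},
\[ c\int|dw_k|^2\omega^n\leq\int w_k\,\omega_\vp^n\leq C\int w_k(\delta^{-2}+|dw_k|^2)\omega^n,\]
where $c,C$ do not depend on $a$. As $w_k\leq2a$, we can fix $a$ so small that the last term is absorbed. With \eqref{eq:V0} this gives
\[\int w_k\,\omega_\vp^n\leq C\delta^{-2}V(k)\leq CV(k)^{\eta/(1+\eta)}.\]
For $t>0$ the comparison principle gives
\[ t^n\,\mathrm{Cap}(\{w>k+2t\},B)\leq\int_{\{w>k+t\}}\omega_\vp^n\leq t^{-1}\int w_k\,\omega_\vp^n.\]
For every $N$ one has $\Vol(E)\leq C_N\mathrm{Cap}(E,B)^N$ for Borel sets $E\subset\frac12B$. Taking $N=2(1+\eta)/\eta$ we obtain
\[ V(k+2t)\leq Ct^{-(n+1)N}V(k)^2.\]
Since $V(0)\to0$ as $\delta\to0$, De Giorgi's iteration along $k_i=(1-2^{-i})a/2$ yields $V(a/2)=0$ for small $\delta$. This contradicts \eqref{eq:supw}.
\end{proof}

Let $f(s,p,z)\geq0$ be continuous, and let $h$ denote a smooth function near a point $x$. A continuous function $\vp$ is a \emph{viscosity supersolution} for $f$ if $\MA(h)\leq f(\vp,dh,x)$ at $x$ whenever $h$ touches $\vp$ from below at $x$ and $\omega_h(x)>0$. It is a \emph{viscosity subsolution} if $\omega_h\geq0$ and $\MA(h)\geq f(\vp,dh,x)$ at $x$ whenever $h$ touches $\vp$ from above at $x$.

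\begin{lemma}\label{lem:visc}
Let $\vp$ be continuous and $\omega$-plurisubharmonic, and let $f\leq C_0(1+|p|^2)$ for $s$ in the range of $\vp$. If $\omega_\vp^n\leq f(\vp,d\vp,z)\omega^n$, then $\vp$ is a viscosity supersolution. If the opposite inequality holds, it is a viscosity subsolution.
\end{lemma}
\begin{proof}
Put $f_0=f(\vp(x),dh(x),x)$. By continuity and the growth bound, for each $\eta>0$ we have
\[|f(\vp,d\vp,z)-f_0|\leq\eta+C_\eta|d(\vp-h)|^2\]
almost everywhere near $x$. Suppose that $h$ touches from below, $\omega_h(x)>0$ and $\MA(h)(x)>f_0$. After subtracting a small multiple of $|z-x|^2$ from $h$, the function $w=(h+a-\vp)_+$ is supported near $x$ for small $a>0$, and $w\leq a$. For small $\eta$, Lemma \ref{lem:energy} gives
\[c\int|dw|^2\omega^n\leq\int w(-\eta+C_\eta|dw|^2)\omega^n.\]
For small $a$ this forces $w=0$, whereas $w(x)=a$.

If $h$ touches from above, then $\omega_h(x)\geq0$ by plurisubharmonicity. If $\MA(h)(x)<f_0$, add a small multiple of $|z-x|^2$ to $h$ and argue in the same way with $w=(\vp-h+a)_+$.
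\end{proof}

\section{The Lipschitz estimate under structure conditions}\label{sec:lip}
The goal of this section is the following estimate.

\begin{proposition}\label{prop:lip}
Suppose that $F$ satisfies (c) or (d), and that $\vp$ is a continuous viscosity subsolution and supersolution for $e^{-F}$. Then $\vp$ is Lipschitz. Its Lipschitz constant is bounded in terms of $(M,\omega)$, $q$, $\gamma$, the constants in $(G_q)$ and $(S_\gamma)$, $\osc\vp$ and a modulus of continuity of $\vp$.
\end{proposition}

We double the variables as in Ishii-Lions \cite{IL}. The cancellation in \eqref{eq:blocki} below is a two-point version of the one in B\l ocki's gradient estimate \cite{Bl}. Moduli of the form \eqref{eq:moduli} are also used in \cite{JLZ}.

After a translation in $s$ we may assume that $1\leq\vp\leq S$. For $N>0$ let $\psi=\chi(\vp)$, where $\chi'(s)=s^{-N}$. For a positive increasing function $\theta(r)$ write
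\[ P=\theta',\qquad\beta=\frac{r\theta'}{\theta},\qquad\kappa=-\frac{r\theta''}{\theta'}.\]

\begin{lemma}\label{lem:two}
There are $B=B(M,\omega)\geq1$ and $\alpha=\alpha(n,q,\gamma)\in(0,1]$, and for each $N$ there are $m_0,C>0$, with the following property. Suppose that $\psi(x')-\psi(y')-\theta(d(x',y'))$ has a local maximum, equal to zero, at $(x,y)$ with $x\neq y$, and that $m=\vp(x)-\vp(y)\leq m_0$. Suppose that at $r=d(x,y)$
\[P\geq1,\qquad0\leq\kappa\leq1,\qquad\beta\leq\min\{1,N/(BS)\},\]
and that either $N<1$ or $1-\kappa\leq(1+\frac1{2N})\beta$. Then $\kappa\leq Cm^{2\alpha}$.
\end{lemma}
\begin{proof}
Put $s=\vp(x)$, $t=\vp(y)$, $a=s^{-N}$, $b=t^{-N}$ and
\[\mu=\frac{Nm}{t},\qquad Q=\frac{P}{4rb},\qquad\tau=NPr\,t^{N-1},\qquad\rho=(s/t)^{N-1}.\]
Since $\theta(r)=\chi(s)-\chi(t)\leq bm\leq m$, we have $r\leq Pr\leq m$ and $Q\geq P^2/(4m)$. Also
\[\frac ab=1-\mu+O(m^2),\qquad\rho=1+\Big(1-\frac1N\Big)\mu+O(m^2),\qquad\tau=\beta\mu(1+O(m)).\]

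Take holomorphic normal coordinates centered at $y$, with $x$ on the positive real $z_1$-axis. The function $d(z,w)^2-|z-w|^2$ is smooth and vanishes to fourth order at the origin. So the first and second derivatives of $d(z,w)-|z-w|$ at $(x,y)$ are $O(r^2)$ and $O(r)$. By the Crandall-Ishii lemma \cite[Theorem 3.2]{CIL}, $\psi$ has a limiting superjet at $x$ and a limiting subjet at $y$ whose real Hessians satisfy
\begin{equation}\label{eq:jets}
\mathcal X(\xi)-\mathcal Y(\eta)\leq\frac Pr\Big(|\xi-\eta|^2-(1+\kappa)(\mathrm{Re}(\xi_1-\eta_1))^2\Big)+\frac B4Pr(|\xi|^2+|\eta|^2).
\end{equation}
This fixes $B$. The first order parts of the jets are $P$ times the unit cotangent vectors of the geodesic from $y$ to $x$.

Let $X$ and $Y$ be the values of $\omega_\vp$ for the corresponding jets of $\vp$. By the chain rule
\[\tfrac14\big(\mathcal X(\xi)+\mathcal X(\sqrt{-1}\xi)\big)=aX(\xi)-a|\xi|^2-\tfrac14NP^2s^{N-1}|\xi_1|^2+O(m^2)|\xi|^2,\]
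and similarly for $\mathcal Y$. Add \eqref{eq:jets} for $(\xi,\eta)$ and $(\sqrt{-1}\xi,\sqrt{-1}\eta)$, and divide by $4b$. The term containing $B$ contributes at most $\frac\mu8(|\xi|^2+|\eta|^2)$, because $\beta\leq N/(BS)$. So for small $m_0$, and whenever $\xi-\eta\in\mathbf Ce_1$,
\begin{equation}\label{eq:hol}
\begin{aligned}
\tfrac abX(\xi)-Y(\eta)\leq{}&Q\big[(1-\kappa)|\xi_1-\eta_1|^2+\tau(\rho|\xi_1|^2-|\eta_1|^2)\big]\\
&+(1-\tfrac34\mu)|\xi|^2-(1-\tfrac14\mu)|\eta|^2.
\end{aligned}
\end{equation}
Using instead the pairs $(-e_1,e_1)$ and $(\sqrt{-1}e_1,\sqrt{-1}e_1)$ gives
\begin{equation}\label{eq:refl}
\tfrac abX(e_1)-Y(e_1)\leq-4\kappa Q+CQm^2.
\end{equation}

In \eqref{eq:hol} take $\xi=D\eta$, where $D=\mathrm{diag}(1-\lambda,1,\dots,1)$. If $N<1$ choose $\lambda=0$. The square bracket is then nonpositive, as $\rho<1$. Otherwise choose $\lambda=\mu$. The bracket is then at most $|\eta_1|^2$ times
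\begin{equation}\label{eq:blocki}
\beta\mu^2\Big[\Big(1+\frac1{2N}\Big)+\Big(1-\frac1N-2\Big)+O(m)\Big]<0.
\end{equation}
In both cases the form $X'(\eta)=\frac abX(D\eta)$ satisfies
\begin{equation}\label{eq:order}
0\leq X'\leq Y-\tfrac\mu2I.
\end{equation}
In particular $Y>0$, so both viscosity inequalities apply.

The gradient of the jet of $\vp$ at $y$ has length $P/b\geq1$. The gradient at $x$ is obtained from it by following the geodesic flow for a distance $r$ and multiplying by $b/a$. By $(S_\gamma)$, the value of $F$ at the first jet exceeds its value at the second by at most $CmP^\gamma$. Hence
\[\det X'\geq(1-\epsilon)\det Y,\qquad\epsilon=C_1mP^\gamma,\quad C_1\geq1.\]

We claim that $\kappa\leq C\epsilon^2$. We may assume that $\epsilon\leq1/4$. By \eqref{eq:order} the eigenvalues of $X'$ with respect to $Y$ are at most $1$, so they are all at least $1-\epsilon$. Thus $\frac abX(e_1)\geq(1-\epsilon)Y(e_1)$. Now \eqref{eq:hol} with $\xi=(1+\epsilon)e_1$ and $\eta=e_1$ gives
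\[\tfrac\epsilon2Y(e_1)\leq CQ\epsilon^2+C\epsilon\leq CQ\epsilon^2,\]
where we used $Q\geq1/(4\epsilon)$. Inserting this in \eqref{eq:refl} we get $4\kappa Q\leq\epsilon Y(e_1)+CQm^2\leq CQ\epsilon^2$, as claimed. This proves the lemma in case (c), with $\alpha=1$.

In case (d), either $\kappa\leq Cm^2$, or \eqref{eq:refl} gives $Y(e_1)\geq2\kappa Q$. In the latter event \eqref{eq:order} and $(G_q)$ imply
\[c\,\kappa P^2m^{n-2}\leq\det Y\leq CP^q.\]
With $k=2\gamma/(2-q)$ we obtain $\kappa\leq Cm^2P^{2\gamma}\leq Cm^2(\kappa m^{n-2})^{-k}$. So we can take $2\alpha=(2-k(n-2))/(1+k)$, which is positive by (d).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lip}]
We apply the lemma twice. First take $N=1/2$ and $\beta_0=1/(2BS)$. For large $L$ let
\[c=\max_{M\times M}\big(\psi(x)-\psi(y)-Ld(x,y)^{\beta_0}\big).\]
If $c>0$, the maximum is attained at distinct points. Their distance, and hence $m$, tends to zero as $L\to\infty$. The lemma applies to $\theta=c+Lr^{\beta_0}$ and gives $1/2\leq\kappa\leq Cm^{2\alpha}$, which is false for large $L$. Therefore $\vp\in C^{\beta_0}$.

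Next take $N=BS$, $\beta_1=\beta_0/2$ and $\delta=\beta_1/(4N)$. For $c\geq0$ let $\theta_c=\Theta\circ w$, where
\begin{equation}\label{eq:moduli}
w(r)=L\big(r^\delta+c\,r^{\delta\beta_1}\big)^{1/\delta},\qquad\Theta(w)=\int_0^w\frac{dt}{1+t^\alpha}.
\end{equation}
The function $\Theta$ is unbounded. By the first step there is a least $c\geq0$ such that $\psi(x)-\psi(y)\leq\theta_c(d(x,y))$ for all $x,y$. If $c=0$ we are done.

If $c>0$, then equality holds at some pair of distinct points. Indeed, since $\beta_1<\beta_0$, the inequality with $c/2$ in place of $c$ holds near the diagonal. At this pair $\Theta(Lr)\leq\osc\psi$, so $r$ and $m$ tend to zero as $L\to\infty$, uniformly in $c$. Moreover $w$ is comparable to $m$. Write $\beta_w,\kappa_w,\beta_\Theta,\kappa_\Theta$ for the quantities $\beta,\kappa$ associated with $w$ and $\Theta$. Then
\begin{gather*}
\beta_1\leq\beta_w\leq1,\qquad1-\kappa_w=\beta_w+\delta(1-\beta_w)\frac{\beta_w-\beta_1}{\beta_w},\\
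\kappa_\Theta=\frac{\alpha w^\alpha}{1+w^\alpha},\qquad\beta=\beta_\Theta\beta_w,\qquad\kappa=\kappa_w+\beta_w\kappa_\Theta,
\end{gather*}
and $\beta_\Theta\leq1$ tends to $1$ as $w\to0$. It follows that, for large $L$,
\[C^{-1}m^\alpha\leq\kappa\leq1,\qquad1-\kappa\leq\Big(1+\frac1{4N}\Big)\beta_w\leq\Big(1+\frac1{2N}\Big)\beta,\qquad P\geq L/C\geq1.\]
The lemma gives $m^\alpha\leq Cm^{2\alpha}$, a contradiction for large $L$. The required size of $L$ depends only on the stated data.
\end{proof}

\section{The Lipschitz estimate on surfaces}\label{sec:surf}
In low dimensions no condition on the derivatives of $F$ is needed, and an inequality is enough.

\begin{proposition}\label{prop:surf}
If $n\leq2$ and $\vp\in PSH(M,\omega)\cap L^\infty(M)$ satisfies \eqref{eq:ineq}, then $\vp$ is Lipschitz.
\end{proposition}

This extends the estimate of \cite{JLZ} for bounded densities. Our proof maximizes a functional over holomorphic discs. The boundary regularity of the maximizer is obtained in the manner of Lempert \cite{Lem}. Its variations are built from a matrix factorization on the circle, as in Coifman-Semmes \cite{CS}.

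Taking a product with $\mathbf{P}^1$, we may assume that $n=2$. By Section \ref{sec:cont}, $\vp$ is a continuous viscosity supersolution for $C_0(1+|p|^2)$. Fix $B\geq1$ with $\mathrm{Ric}(\omega)\geq-B\omega$. A constant $A\geq B$ will be chosen below.

\subsection*{Smooth approximation}
Choose smooth $\psi_j$ with $|\psi_j-\vp|\leq1/j$. By the Aubin-Yau theorem \cite{Aub,Yau} there is a smooth $v=v_j$ with $\omega_v>0$ and
\[\MA(v)=e^{j(v-\psi_j)+2A\psi_j}.\]
If $h$ is smooth with $\omega_h>0$, the maximum principle gives $|v-h|\leq\sup|\psi_j-h|+C_{h,A}/j$. By Richberg's theorem, $\vp$ is a uniform limit of such functions $h$. Hence $v_j\to\vp$ uniformly. From now on $j$ is so large that $|v-\vp|$ and $|\psi_j-\vp|$ are at most $1/A$.

Let $y_0$ be a maximum point of $(1+|dv|^2)e^{-2Av}$, and put $P^2=1+|dv(y_0)|^2$. It suffices to bound $P$ independently of $j$. At a maximum point $x$ of $v-\vp$ the supersolution property gives
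\[e^{j(v-\psi_j)(x)}\leq e^4C_0P^2e^{-2Av(y_0)}.\]
Since $j(v-\psi_j)\leq j(v-\psi_j)(x)+2$ everywhere, we conclude that
\begin{equation}\label{eq:dens}
\MA(v)\leq e^{10}C_0P^2e^{2A(v-v(y_0))}\quad\text{on }M.
\end{equation}

Take coordinates $(z_1,z_2)$ centered at $y_0$ on a ball of fixed size, with $g(0)=I$ and $\frac12I\leq g\leq2I$. Write $\omega=\ddbar\Psi$, with $d\Psi(0)=0$ and $\Psi$ uniformly bounded in $C^2$. After a unitary rotation, the subharmonic function $u(z_1)=(v+\Psi)(z_1,0)$ satisfies $|\nabla u(0)|=|dv(y_0)|$. Choose $R\in(0,1)$, depending on $A$ and $\vp$, such that for all large $j$ both $u$ and $v(\cdot,0)$ have oscillation at most $1/A$ on $\{|z_1|\leq2R\}$.

For $|y|<R$ and $s\leq R$, let $u_s(y)$ be the average of $u$ over the solid disc $\{|z_1-y|<s\}$. Let $2\pi\nu_y(s)$ be the integral of $\Delta u$ over this disc, where $\Delta$ is the Euclidean Laplacian. Jensen's formula gives
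\begin{equation}\label{eq:means}
\Delta u_s(y)=\frac{2\nu_y(s)}{s^2},\qquad s\,\partial_su_s(y)\leq\nu_y(s),\qquad\nu_y(s/2)\leq C(u_s(y)-u(y)).
\end{equation}
By Green's formula on the disc of radius $R/2$,
\[|\nabla u(0)|\leq\frac CR+2\int_0^{R/2}\nu_0(s)\frac{ds}{s^2}\leq\frac CR+C\int_0^R(u_s(0)-u(0))\frac{ds}{s^2},\]
with $C$ absolute. Put $\Lambda(y)=(R^2-|y|^2)^{-8}$. There is thus an absolute $\epsilon_1>0$ such that, if $P$ is large in terms of $R$,
\begin{equation}\label{eq:start}
\int_0^R\big(u_s(0)-u(0)-s^{3/2}\big)\frac{ds}{s^2}-\Lambda(0)\geq2\epsilon_1P.
\end{equation}
We assume that $P$ is large in terms of $R$, and derive a contradiction.

\subsection*{An extremal disc}
For a holomorphic map $\Gamma$ from the unit disc $\mathbf D$ to $M$ put
\[c(\Gamma)=\frac1\pi\int_{\mathbf D}\log\frac1{|\zeta|}\,\Gamma^*\omega_v,\qquad T(\Gamma)=\frac1\pi\int_{\mathbf D}\log\frac1{|\zeta|}\,\Gamma^*\omega.\]
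Call $\Gamma$ admissible if $c(\Gamma)\leq2$ and $\Gamma(0)=(y,0)$ with $|y|<R$. In that case let $\sigma=|dz_2(\Gamma'(0))|$. By Jensen's formula
\begin{equation}\label{eq:jensen}
\avg v\circ\Gamma=v(\Gamma(0))+c(\Gamma)-T(\Gamma),
\end{equation}
where $\avg$ is the mean over the unit circle, or the limit of the means over smaller circles. So $T(\Gamma)\leq4+\osc\vp$.

We recall the mean value inequality \cite[Section 4.3]{MS}. If the area of $\Gamma$ over a disc of radius $\delta$ is below a threshold depending on $(M,\omega)$, then at the center of that disc $|\Gamma'|^2$ is at most $C\delta^{-2}$ times this area. The area over $\{|\zeta|<\delta\}$ is at most $\pi T(\Gamma)/\log(1/\delta)$. Hence admissible discs have uniformly bounded derivative near $0$, and
\begin{equation}\label{eq:sigma}
\sigma^2\leq C_2T(\Gamma),\qquad\sigma\leq\sigma_1,
\end{equation}
where $C_2,\sigma_1$ depend only on $(M,\omega)$ and $\osc\vp$.

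We can now fix the constants. Let $C_3=32e^7\sqrt{C_0}$ and
\[k(\sigma)=4C_3\sigma_0\log(1+\sigma/\sigma_0),\]
with $\sigma_0>0$ so small that $k(\sigma_1)\leq\epsilon_1$. This is an increasing convex function of $\log\sigma$, and $k'\geq2C_3$ on $[0,\sigma_0]$. So we can choose $A$ so large that
\begin{equation}\label{eq:A}
k'(\sigma)>C_3e^{-A\sigma^2/(2C_2)}\qquad\text{for }0\leq\sigma\leq\sigma_1.
\end{equation}
For $0<r\leq R$ and admissible $\Gamma$ define
\[\Phi(r,\Gamma)=\int_r^R\big(u_s(y)-u(y)-c(\Gamma)-s^{3/2}\big)\frac{ds}{s^2}+Pk(\sigma)-\Lambda(y).\]

\begin{lemma}\label{lem:max}
The function $\Phi$ attains its maximum. At a maximum point
\begin{equation}\label{eq:small}
\epsilon_1P+\Lambda(y)\leq1/r,\qquad c(\Gamma)<1/A,\qquad\sigma>0,
\end{equation}
and $\Gamma$ extends continuously to $\overline{\mathbf D}$.
\end{lemma}
\begin{proof}
Since $u$ is smooth, there is $r_1>0$, depending on $j$, such that $u_s-u<s^{3/2}$ for $s\leq r_1$. We may therefore restrict to $r\geq r_1$. Then $\Phi$ is bounded above, and along a maximizing sequence $y$ stays in a compact subset of $\{|y|<R\}$.

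The discs of this sequence have locally bounded area. By the mean value inequality, a subsequence converges locally uniformly outside a discrete subset of $\mathbf D\setminus\{0\}$. The limit has locally finite area, so its singularities are removable \cite[Section 4.1]{MS}. By Fatou's lemma $c$ does not increase in the limit. So the maximum is attained.

By \eqref{eq:start}, applied with a constant disc, the maximum is at least $2\epsilon_1P$. The integral in $\Phi$ is then at least $\epsilon_1P+\Lambda(y)$. As $u_s-u\leq1/A\leq1$, the first two claims in \eqref{eq:small} follow. In particular $r<R/2$ for large $P$. If $\sigma=0$, then the disc $\zeta\mapsto(y,t\zeta)$ with small $t>0$ gives a larger value of $\Phi$, because it has $c=O(t^2)$ while $k'(0)>0$.

In the rest of this proof constants may depend on $j$. Let $|\zeta_0|=1$, let $\delta$ be small, and let $E=\mathbf D\cap\{|\zeta-\zeta_0|\leq2\delta\}$. Let $h:\mathbf D\to\mathbf D\setminus E$ be conformal with $h(0)=0$. The new boundary arc has harmonic measure $O(\delta)$, and $\log(1/|\zeta|)=O(\delta)$ on it. Hence $1-|h'(0)|\leq C\delta^2$. The Green function of $\mathbf D\setminus E$ is at most $\log(1/|\zeta|)$, so comparing $\Gamma$ with $\Gamma\circ h$ gives
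\[\frac1\pi\int_E\log\frac1{|\zeta|}\,\Gamma^*\omega_v\leq c(\Gamma)-c(\Gamma\circ h)\leq C\delta^2.\]
Thus the area of $\Gamma$ over the disc of radius $\delta/2$ about $(1-\delta)\zeta_0$ is at most $C\delta$. The mean value inequality gives $|\Gamma'(\zeta)|\leq C(1-|\zeta|)^{-1/2}$, so $\Gamma$ is H\"older continuous up to the boundary.
\end{proof}

Fix a maximum point $(r,\Gamma)$. The next lemma provides variations of $\Gamma$.

\begin{lemma}\label{lem:var}
There is a positive Hermitian form $Y$ on $T_{\Gamma(0)}M$ whose determinant in the coordinates $(z_1,z_2)$ satisfies
\begin{equation}\label{eq:detY}
\det Y\leq16e^{14}C_0P^2e^{-AT(\Gamma)},
\end{equation}
and for which the following holomorphic families of discs $\Gamma_\tau$ exist, with $\tau\in\mathbf C$ small, $\Gamma_0=\Gamma$ and $c(\Gamma_\tau)$ smooth in $\tau$.
\begin{itemize}
\item[(1)] A family with $\Gamma_\tau(0)=(y+\tau,0)$ and $\Delta_\tau\big(u(y+\tau)+c(\Gamma_\tau)\big)\leq4Y(e_1)$ at $\tau=0$.
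\item[(2)] For each $\eta\in\mathbf C^2$, a family with $\Gamma_\tau(0)=\Gamma(0)$, $\Gamma_\tau'(0)=\Gamma'(0)+\tau\eta$ and $\Delta_\tau c(\Gamma_\tau)\leq4Y(\eta)$ at $\tau=0$.
\end{itemize}
\end{lemma}
\begin{proof}
By a theorem of Forstneri\v c \cite[Theorem 1.2]{For}, the graph of a continuous map $\overline{\mathbf D}\to M$ that is holomorphic in $\mathbf D$ has a neighborhood in $\mathbf C\times M$ that is fiberwise biholomorphic to an open subset of a holomorphic vector bundle over a neighborhood of $\overline{\mathbf D}$. The bundle is trivial over a disc. So we have holomorphic coordinates $(\zeta,w)$ near the graph of $\Gamma$, in which we regard $\Gamma$ as a map to $\mathbf C^2$.

Let $H(\zeta)$ and $H_0(\zeta)$ be the matrices of $\omega_v$ and $\omega$ at $\Gamma(\zeta)$ in the coordinates $w$. Approximate $\frac32H$ on the circle by a trigonometric polynomial, and apply the matrix Fej\'er-Riesz theorem \cite{Ros}. This gives a matrix polynomial $K(\zeta)$, invertible on $\overline{\mathbf D}$, with $H\leq K^*K\leq2H$ on the circle. Put $Y=K(0)^*K(0)$.

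The function $\log|\det K|$ is harmonic, and $\ddbar\log\det H_0=-\Gamma^*\mathrm{Ric}(\omega)$. Therefore
\[\frac{\det Y}{\det H_0(0)}\leq4\exp\big(\avg\log\MA(v)\circ\Gamma+BT(\Gamma)\big).\]
By \eqref{eq:dens}, \eqref{eq:jensen} and \eqref{eq:small}, the right side is at most $4e^{14}C_0P^2e^{(B-2A)T(\Gamma)}$. Since $A\geq B$ and $\det g\leq4$, we get \eqref{eq:detY}.

Let $a(\tau)$ be the $w$-coordinate of the point $(y+\tau,0)$ in the fiber $\zeta=0$. The two families are
\[\Gamma_\tau=\Gamma+K(\zeta)^{-1}K(0)(a(\tau)-a(0))\qquad\text{and}\qquad\Gamma_\tau=\Gamma+\tau\zeta K(\zeta)^{-1}K(0)\eta,\]
with $\eta$ expressed in the coordinates $w$. Let $V_\tau=\partial_\tau\Gamma_\tau$. On the circle $\omega_v(V_0)\leq|KV_0|^2$, which equals $Y(e_1)$ for the first family and $Y(\eta)$ for the second.

It remains to show that $c(\Gamma_\tau)$ is smooth, with
\[\tfrac14\Delta_\tau c(\Gamma_\tau)=\avg\omega_v(V_\tau)-\omega_v(V_\tau(0)).\]
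Write the pullback of $\omega_v$ to the $(\zeta,\tau)$-bidisc as $\ddbar U$. The functions $\avg_{|\zeta|=\rho}U(\zeta,\tau)-U(0,\tau)$ increase to $c(\Gamma_\tau)$ as $\rho\uparrow1$, and the limit is finite at $\tau=0$. Their Laplacians converge, smoothly in $\tau$, to the stated expression. Harnack's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:surf}]
Write $\nu=\nu_y(r)$ and $\ell=1/r-1/R\leq1/r$. The maximum is interior in $r$, so the integrand in $\Phi$ vanishes at $s=r$, and
\[0\leq-\Phi_{rr}=r^{-2}\big(\partial_ru_r(y)-\tfrac32r^{1/2}\big).\]
By \eqref{eq:means} this gives
\begin{equation}\label{eq:nu}
\nu\geq r^{3/2},\qquad-\Phi_{rr}\leq\nu/r^3.
\end{equation}
The discs of Lemma \ref{lem:var} are admissible for small $\tau$. Along either family $\sigma$ is the modulus of a nonvanishing holomorphic function of $\tau$, so $k(\sigma)$ is subharmonic.

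First use family (1), with $r$ fixed. Since $r<R/2$, we get from \eqref{eq:means}
\[0\geq\Delta_\tau\Phi\geq\int_r^R\frac{2\nu}{s^4}\,ds-4\ell\,Y(e_1)-\Delta\Lambda\geq\frac{\nu}{2r^3}-\frac{4Y(e_1)}r-\Delta\Lambda.\]
By \eqref{eq:small}, $\Delta\Lambda\leq C_R\Lambda^{5/4}\leq C_Rr^{-5/4}$. For large $P$ the radius $r$ is small, so by \eqref{eq:nu} this is at most $\nu/(4r^3)$. Hence
\begin{equation}\label{eq:Y1}
Y(e_1)\geq\frac{\nu}{16r^2}.
\end{equation}

Next use family (2), with $\eta_2=1$. Choose a unit real direction $t$ in the $\tau$-plane along which $\partial_t\sigma=1$. The condition $\Phi_t=0$ says that $\ell\,\partial_tc=Pk'(\sigma)$. Therefore
\[\Phi_{rt}=r^{-2}\partial_tc\geq Pk'(\sigma)/r.\]
The real Hessian of $\Phi$ in $(r,\tau)$ is negative semidefinite. So $-\Phi_{tt}\leq-\Delta_\tau\Phi\leq4Y(\eta)/r$ and $\Phi_{rt}^2\leq\Phi_{rr}\Phi_{tt}$. With \eqref{eq:nu} we obtain
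\begin{equation}\label{eq:Y2}
Y(\eta)\geq\frac{P^2k'(\sigma)^2r^2}{4\nu}.
\end{equation}

Multiplying \eqref{eq:Y1} and \eqref{eq:Y2},
\[\det Y=Y(e_1)\min_{\eta_2=1}Y(\eta)\geq\frac{P^2k'(\sigma)^2}{64}.\]
By \eqref{eq:detY} and \eqref{eq:sigma} it follows that $k'(\sigma)\leq C_3e^{-A\sigma^2/(2C_2)}$, contradicting \eqref{eq:A}. So $P$ is bounded independently of $j$. The $v_j$ are then uniformly Lipschitz, and so is their limit $\vp$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
In cases (b), (c) and (d), Proposition \ref{prop:cont} and Lemma \ref{lem:visc} show that $\vp$ is a continuous viscosity solution. It is then Lipschitz by Proposition \ref{prop:lip} or \ref{prop:surf}. So it remains to treat case (a).

Multiplying $F$ by a cutoff function, we may assume that it has compact support in $\mathbf R\times T^*M$. By Lemma \ref{lem:visc}, $\vp$ is a viscosity solution for this $F$. In place of the flow of \cite{ST} we use an elliptic approximation in the spirit of \cite{BLZ}. Put $\lambda=1+2\sup|\partial_sF|$.

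\begin{lemma}\label{lem:approx}
Let $\psi$ be smooth, with $|\psi|+|d\psi|\leq K$ and $\ddbar\psi\geq-K\omega$. Then there is a smooth $v$ with $\omega_v>0$ and
\[\log\MA(v)=\lambda(v-\psi)-F(v,dv,z).\]
Moreover $\|v\|_{C^{2,\alpha}}\leq C$, where $\alpha>0$ and $C$ depend only on $K$, $F$ and $(M,\omega)$.
\end{lemma}
\begin{proof}
We use the continuity method for
\[\log\MA(v)=h:=\lambda(v-t\psi)-tF(v,dv,z),\qquad t\in[0,1].\]
For $t=0$ we have the solution $v=0$. The linearization is invertible because $\lambda>\sup|\partial_sF|$. It therefore suffices to prove the estimate, uniformly in $t$.

The maximum principle bounds $|v|$, and hence $|h|$. By \cite{Kol08}, $v$ is uniformly H\"older continuous. The function $tF-\lambda(s-t\psi)$ satisfies $(G_2)$ and $(S_0)$ with uniform constants, so Proposition \ref{prop:lip} bounds $|dv|$.

Let $\Delta$ and $\Delta_v$ be the complex Laplacians of $\omega$ and $\omega_v$. Put $\mathcal T=\tr_\omega\omega_v$ and $\mathcal S=\tr_{\omega_v}\omega$, so that $\mathcal S\geq C^{-1}$ and $1/\mathcal T\leq\mathcal S$. Let $Z=t\,\partial_pF(v,dv,z)$, a bounded real vector field, and let $\mathcal L=\Delta_v+Z$. Write $|\nabla^2v|^2=\sum(|v_{ik}|^2+|v_{i\bar k}|^2)$. Differentiating $h$ and commuting covariant derivatives gives
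\[dh=-\nabla^2v(Z,\cdot)+O(1),\qquad\Delta h\geq-\lambda t\Delta\psi-Z(\mathcal T)-C(1+|\nabla^2v|^2).\]
We use the Aubin-Yau inequality $\Delta_v\log\mathcal T\geq\Delta h/\mathcal T-C\mathcal S$. As in P\u aun \cite{Pa}, the bound $K\omega+\ddbar\psi\geq0$ implies $\Delta\psi/\mathcal T\leq\Delta_v\psi+K\mathcal S$. We obtain
\begin{align*}
\mathcal L(\log\mathcal T+\lambda t\psi)&\geq-C|\nabla^2v|^2/\mathcal T-C\mathcal S,\\
\mathcal L|\partial v|^2&\geq|\nabla^2v|^2/\mathcal T-C\mathcal S,\\
\mathcal L(-v)&\geq\mathcal S-C.
\end{align*}
Choose first $A_1$ and then $A_2$ large. At a maximum of $\log\mathcal T+\lambda t\psi+A_1|\partial v|^2-A_2v$ we then have $\mathcal S\leq C$, and so $\mathcal T\leq e^h\mathcal S^{n-1}\leq C$. Thus $\mathcal T$ is bounded everywhere.

It follows that $v$ is bounded in $C^{1,1/2}$, and hence $h$ is bounded in $C^{1/2}$. Bounds on $|v|$, on $\Delta v$ and on a H\"older norm of $\log\MA(v)$ imply a $C^{2,\alpha}$ bound \cite{YW,TWWY}. Higher order estimates, which may depend on $\psi$, follow from Schauder theory.
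\end{proof}

Since $\vp$ is Lipschitz and $\omega$-plurisubharmonic, local convolutions and a partition of unity give smooth functions $\psi_j\to\vp$, converging uniformly, that satisfy the hypotheses of the lemma with a fixed $K$. Let $v_j$ be the corresponding solutions.

If $v_j-\vp$ has a positive maximum, then at that point the supersolution property gives
\[\lambda(v_j-\psi_j)\leq F(v_j,dv_j,z)-F(\vp,dv_j,z)\leq\tfrac\lambda2(v_j-\vp).\]
So $v_j-\vp\leq2\sup|\psi_j-\vp|$. The subsolution property gives the same bound for $\vp-v_j$. Hence $v_j\to\vp$ uniformly, and $\vp\in C^{2,\alpha}$. Now $\vp$ is a classical solution of \eqref{eq:MA} with $\omega_\vp>0$, and it is smooth by Schauder theory. \qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}
Both examples are continuous, and smooth outside a pluripolar set. A Bedford-Taylor measure does not charge such a set, so it is enough to check the equation where $\vp$ is smooth.

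\subsection*{Part (i)}
Let $M$ be a product of $n$ elliptic curves with the flat metric. Put $t=\log(1/|z_1|)$ and $\vp=\epsilon\vartheta(z_1)/t$, where $\vartheta$ is a cutoff function equal to $1$ near $z_1=0$. For small $\epsilon$ we have $\omega_\vp>0$ outside $\{z_1=0\}$. Near this set
\[|d\vp|=\frac{\epsilon e^t}{t^2},\qquad\MA(\vp)=1+\frac{\epsilon e^{2t}}{2t^3}.\]
So $\vp$ is continuous, $\omega$-plurisubharmonic and not Lipschitz. For large $R$ we have $\MA(\vp)=H(|d\vp|)$ on $\{|d\vp|\geq R\}$, where $H$ is smooth and increasing and $H(\rho)\leq C\rho^2\log\rho$.

Let $h>0$ be smooth on $M$ and equal to $\MA(\vp)$ on $\{|d\vp|\leq2R\}$. Let $\chi$ be smooth, equal to $0$ on $[0,R]$ and to $1$ on $[2R,\infty)$. Then $\vp$ solves \eqref{eq:MA} with
\[F=-\chi(|p|)\log H(|p|)-(1-\chi(|p|))\log h(z).\]
For $|p|\geq2R$ we have $\partial_sF=\mathcal GF=0$ and $\mathcal RF\leq0$, so $(S_0)$ holds.

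\subsection*{Part (ii)}
We start from a weighted homogeneous function with pinched determinant, in the style of X.-J. Wang's real examples \cite{XJW}; compare also \cite{JLZ}. The point is to express its determinant as a smooth function of the position and the gradient.

For an integer $j\geq2$ let $k=nj+1$, $b=j+1$ and $l=k-2b\geq1$. Since $2b/l\to2/(n-2)$ as $j\to\infty$, we can fix $j$ with $2b/l\leq\gamma$. On $\mathbf C^n=\mathbf C\times\mathbf C^{n-1}$ put
\[\varrho=|z_1|^2+|z'|^{2k},\qquad u=\varrho^{b/k}+\epsilon|z'|^2\varrho^{(b-1)/k}.\]
This function has degree $2b$ under the dilations $(z_1,z')\mapsto(\lambda^kz_1,\lambda z')$. It is not Lipschitz, because $u(z_1,0)=|z_1|^{2b/k}$.

As $\log\varrho$ is plurisubharmonic, the Levi form of $\varrho^{b/k}$ dominates a positive multiple of that of $\varrho$. It can thus degenerate only at $z'=0$ and in the $z'$-directions, where the Levi form of the second term of $u$ is positive. By compactness of $\{\varrho=1\}$, $u$ is strictly plurisubharmonic outside $0$ for small $\epsilon$. Since $bn=k+n-1$, the function $h=\log\det(u_{i\bar m})$ is invariant under dilations, and so it is bounded. Where $z'\neq0$, $h$ is a smooth function of $T=|z_1|^2/|z'|^{2k}\in[0,\infty)$, and $u=|z'|^{2b}U(T)$ with $U'>0$.

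The derivative $u_{z_1}$ has degree $-l$ and vanishes only where $z_1=0$. So the set $\Sigma=\{|u_{z_1}|=1\}$ is bounded and is closed in $\mathbf C^n\setminus\{0\}$. Moreover $T\to0$ as $z\to0$ in $\Sigma$. On $\Sigma$ near $0$ we have $|z'|^{2l}=TU'(T)^2$. By the inverse function theorem, $h=G_0(|z'|^{2l})$ there, with $G_0$ smooth and $G_0(0)=h|_{T=0}$. We can therefore choose $G\in C_c^\infty(\mathbf C^n)$ equal to $h$ on $\Sigma$ and to $G_0(|z'|^{2l})$ near $0$. For $\pi\in\mathbf C$ define
\[E(z,\pi)=G\big(|\pi|^{k/l}z_1,\,|\pi|^{1/l}z'\big).\]
Near $\pi=0$ this equals $G_0(|\pi|^2|z'|^{2l})$, so $E$ is smooth. For $z_1\neq0$ and $\pi=u_{z_1}(z)$, the argument of $G$ is the dilate of $z$ that lies on $\Sigma$. Hence $E(z,u_{z_1}(z))=h(z)$ for all $z\neq0$. Since $G$ has compact support, for bounded $z$ we have
\begin{equation}\label{eq:E}
|E|\leq C,\qquad|\partial_\pi E|\leq\frac C{1+|\pi|},\qquad|\partial_zE|\leq C(1+|\pi|)^{1+2b/l}.
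\end{equation}

Now take a coordinate ball in $M$ on which $\omega=\ddbar\Psi$. Let $\vp_0=\epsilon'\vartheta\log|z|$, with $\vartheta$ a cutoff function in the ball and $\epsilon'$ so small that $\omega_{\vp_0}>0$ outside $0$. In the ball let $\vp$ be a regularized maximum of $\vp_0$ and $u-\Psi-C$, where $C$ is large, and put $\vp=\vp_0$ elsewhere. Then $\vp$ is continuous, equals $u-\Psi-C$ near $0$, and is smooth with $\omega_\vp>0$ outside $0$.

Let $\chi(z)$ be a cutoff function equal to $1$ near $0$ and supported where $\vp=u-\Psi-C$. Write $p_1$ for the coefficient of $dz_1$ in $p$. Then $\vp$ solves \eqref{eq:MA} with
\[F=\chi\big(\log\det g-E(z,p_1+\Psi_{z_1})\big)-(1-\chi)\log\MA(\vp)(z).\]
This function is smooth, bounded and independent of $s$. For $|p|\geq1$, \eqref{eq:E} gives $|\mathcal RF|\leq C$ and
\[|\mathcal GF|\leq C|p||\partial_zF|+C|p|^2|\partial_pF|\leq C|p|^{2+2b/l}.\]
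So $(S_\gamma)$ holds. \qed

\end{document}
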